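\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tp}{tp}

\title{Twin-width, corners, and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnet, Ne\v set\v ril, Ossona de Mendez, Siebertz, and Thomass\'e characterized the classes of binary structures with bounded twin-width as the first-order transductions of proper permutation classes. We give a short and self-contained proof of the encoding theorem behind this characterization. The permutation that encodes a structure is the set of corners of its adjacency matrix, listed once by rows and once by columns. For an $n$-element structure of twin-width $d$, it has at most $(4d+6)n$ elements and avoids an explicit pattern of size $(2d+4)^2$. The decoding transduction does not depend on $d$.
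\end{abstract}

\maketitle

\section{Introduction}

Twin-width originates in the work of Guillemot and Marx~\cite{GM} on permutation patterns, and was defined for graphs and binary structures by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1}. Informally, a structure has small twin-width if its elements can be merged, two parts at a time, so that each part is always related in a uniform way to all but a few of the others. Planar graphs and graphs of bounded clique-width are standard examples.

Bonnet, Ne\v set\v ril, Ossona de Mendez, Siebertz, and Thomass\'e~\cite{BNOST} showed that, up to a logical encoding, pattern-avoiding permutations account for all examples. The purpose of this paper is to give a simpler proof of their result.

\begin{thm*}[\cite{BNOST}]
The classes of binary relational structures with bounded twin-width are exactly the first-order transductions of proper permutation classes.
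\end{thm*}

That transductions of proper permutation classes have bounded twin-width is an earlier result of~\cite{tww1}. It is quoted in~\cite{BNOST}, and we quote it too (Theorem~\ref{thm:known}). The contribution of~\cite{BNOST} is the opposite inclusion, in the strong form where a structure on $n$ elements is encoded in a permutation on $O(n)$ elements \cite[Theorem~7.2]{BNOST}. We prove this strong form from the definitions, as Theorem~\ref{thm:main}. As a by-product, we get explicit bounds and a single transduction that works for all values of the twin-width.

The original proof represents a structure by a tree with transversal edges, called a twin-model. It bounds the twin-width of this model, and turns the model into a permutation by a chain of reversible transductions. Along the way it uses the preservation of bounded twin-width by transductions~\cite{tww1}, the bounded expansion of sparse classes of bounded twin-width~\cite{tww2}, and star colorings of classes with bounded expansion~\cite{NO}. We are not aware of a substantially different proof in the literature. The argument below needs none of these tools.

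It goes as follows. A \emph{corner} of a matrix is a contiguous $2\times2$ submatrix with distinct rows and distinct columns. Take the adjacency matrix $M$ of a structure $\mathbf A$, and blank out every entry that repeats the one above it. Along a row of the resulting matrix, the value can only change at a corner of~$M$. So $M$ is recovered from its labeled corners by looking for the last corner to the left, and then for the last non-blank entry above. Both searches are first-order in the permutation $\sigma(S)$ formed by the set $S$ of corners (Section~\ref{sec:corners}):
\[
\mathbf A\ \xrightarrow{\ \text{order}\ }\ M\ \xrightarrow{\ \text{corners}\ }\ S\ \xrightarrow{\ \text{sort twice}\ }\ \sigma(S)\ \xrightarrow{\ \text{transduction}\ }\ \mathbf A.
\]
When the order comes from a contraction sequence, one lemma locates the corners (Section~\ref{sec:seq}). This lemma gives both the size bound and the avoided pattern (Section~\ref{sec:main}).

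Several ingredients come from earlier work. Corners were introduced in~\cite{tww1}. Our way of excluding a pattern adapts the proof given there that twin-ordered matrices have no large mixed minor. Pilipczuk, Soko\l owski, and Zych-Pawlewicz~\cite{PSZ} deduced from the Marcus--Tardos theorem that such matrices have linearly many corners. We count corners by charging them to contractions, as is done for rectangles in~\cite{tww3,PSZ}. Encoding a sparse relation by two lexicographic orders with marked blocks is the last step of the original proof \cite[Lemma~7.1]{BNOST}.

The representations closest to ours are the canonical slab decomposition of Bosek \emph{et al.}~\cite{slabs}, which merges identical runs of consecutive columns, and the discrete derivative used by Kozma, Lee, and Opler~\cite{KLO}. The derivative is supported on corners, but it is inverted by summation, which first-order logic lacks. What we add is the observation that, if one records new values instead of differences, the corners alone form a permutation from which first-order logic recovers the structure.

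\section{Preliminaries}

\subsection{Relational structures}
We write $[n]=\{1,\dots,n\}$. Structures are finite and non-empty, and are considered up to isomorphism. Intervals are non-empty. Throughout, $\Sigma$ is a \emph{binary signature}, that is, a finite set of relation symbols of arity one or two. Unary relations are called \emph{marks}. To treat all symbols alike, for a unary $R\in\Sigma$ we let $R(u,v)$ stand for $(u=v)\wedge R(u)$. The \emph{type} of a pair of elements of a $\Sigma$-structure $\mathbf A$ is
\[
\tp(u,v)=\bigl\{R\in\Sigma\cup\{=\}\ :\ \mathbf A\models R(u,v)\bigr\}.
\]
Types belong to the finite set $\Gamma$ of all subsets of $\Sigma\cup\{=\}$.

A \emph{permutation} is a set with two linear orders $<_1$ and $<_2$. Its \emph{patterns} are its induced substructures. A \emph{proper permutation class} is a class of permutations that is closed under taking patterns and does not contain all permutations. An example is the class $\Av(\pi)$ of the permutations that \emph{avoid} a given $\pi$, meaning that they do not have $\pi$ as a pattern.

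\subsection{Transductions}
A \emph{simple transduction} $\mathsf T$ producing $\Sigma$-structures consists of finitely many new marks, a formula $\rho_0(x)$, and a formula $\rho_R$ for each $R\in\Sigma$, with as many free variables as the arity of $R$. These are first-order formulas over the input signature and the new marks. The set $\mathsf T(\mathbf B)$ consists of all structures obtained as follows: place the marks on $\mathbf B$ in any way, keep the elements satisfying $\rho_0$, and define each relation $R$ on them by $\rho_R$. All formulas are evaluated in the whole marked structure. A general \emph{transduction} may first replace its input by a fixed number of disjoint copies, with an equivalence relation linking the copies of each element.

A class $\mathscr C$ is a \emph{$\mathsf T$-transduction} of a class $\mathscr D$ if each $\mathbf A\in\mathscr C$ belongs to $\mathsf T(\mathbf B)$ for some $\mathbf B\in\mathscr D$. It is a \emph{$c$-bounded} $\mathsf T$-transduction if $\mathbf B$ can always be chosen with $|B|\le c\,|A|$.

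\subsection{Twin-width}
Let $\mathbf A$ be a $\Sigma$-structure. Two distinct parts $P,Q$ of a partition of its domain $A$ are \emph{red neighbors} if $\tp$ is non-constant on $P\times Q$ or on $Q\times P$. A \emph{$d$-sequence} is a sequence of partitions that leads from the partition into singletons to $\{A\}$ by merging two parts at each step, and in which every part has at most $d$ red neighbors. The \emph{twin-width} of $\mathbf A$ is the least $d$ for which a $d$-sequence exists.

In~\cite{BNOST}, a red neighbor is counted once for each relation that witnesses it. The resulting parameter lies between ours and $|\Sigma|$ times ours, so all the statements of this paper hold for that definition as well.

The next theorem is the direction of the characterization that predates~\cite{BNOST}. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Section~6.1 and Theorem~8.1]{tww1}}]\label{thm:known}
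Every proper permutation class has bounded twin-width. Every class of binary structures that is a transduction of a class of binary structures with bounded twin-width has bounded twin-width.
\end{thm}

\section{Corners}\label{sec:corners}

In this section, $\mathbf A$ is any $\Sigma$-structure with domain $[n]$. Nothing is assumed about its twin-width.

\subsection{From a structure to a permutation}
The \emph{matrix} $M$ of $\mathbf A$ has rows and columns indexed by $\{0,\dots,n\}$. We set $M(i,j)=\tp(i,j)$ for $i,j\in[n]$, and we fill row $0$ and column $0$ with $\emptyset$.

\begin{defi}[corner]
A pair $(i,j)\in[n]^2$ is a \emph{corner} of $\mathbf A$ if the matrix
\[
\begin{pmatrix}M(i-1,j-1)&M(i-1,j)\\ M(i,j-1)&M(i,j)\end{pmatrix}
\]
has two distinct rows and two distinct columns. We say that this corner lies in row $i$ and column~$j$.
\end{defi}

Every pair $(i,i)$ with $i\in[n]$ is a corner, since the equality symbol belongs to $M(i,i)$ but neither to $M(i-1,i)$ nor to $M(i,i-1)$.

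\begin{defi}[the permutation $\sigma(S)$]
For $S\subseteq[n]^2$, let $\sigma(S)=(S,<_1,<_2)$, where $<_1$ sorts by increasing row and then by increasing column, and $<_2$ sorts by increasing column and then by increasing row.
\end{defi}

\subsection{From the permutation back to the structure}

\begin{lem}\label{lem:decode}
There is a simple transduction $\mathsf T_\Sigma$, depending only on $\Sigma$, such that every $\Sigma$-structure $\mathbf A$ with domain $[n]$ and set of corners $S$ belongs to $\mathsf T_\Sigma(\sigma(S))$.
\end{lem}

\begin{proof}
Let $*$ be a new symbol. For $i\in[n]$ and $0\le j\le n$, define (see Figure~\ref{fig:ex})
\[
D(i,j)=\begin{cases}M(i,j)&\text{if }M(i,j)\ne M(i-1,j),\\ {*}&\text{otherwise.}\end{cases}
\]
If $(i,j)\in[n]^2$ is not a corner, then $D(i,j)=D(i,j-1)$. Indeed, this is clear if the two columns of the $2\times2$ matrix are equal, and if its two rows are equal, then both values are $*$. As $D(i,0)=*$, we get:
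\begin{enumerate}
\item[(a)] $D(i,j)$ is the value of $D$ at the last corner among $(i,1),\dots,(i,j)$, or $*$ if there is none.
\end{enumerate}
Moreover, by the definition of $D$ and since $M(0,j)=\emptyset$:
\begin{enumerate}
\item[(b)] $M(i,j)$ is the last value other than $*$ among $D(1,j),\dots,D(i,j)$, or $\emptyset$ if there is none.
\end{enumerate}

It remains to write (a) and (b) as formulas. In $\sigma(S)$, mark the diagonal corners by $V$, the first corner of each row by $F_1$, and the first corner of each column by $F_2$. For $\gamma\in\Gamma$, mark by $L_\gamma$ the corners where $D$ has value $\gamma$. For $h\in\{1,2\}$, let
\[
p\sim_h q\ :=\ \forall z\,\bigl(F_h(z)\rightarrow(z\le_h p\leftrightarrow z\le_h q)\bigr).
\]
Rows are intervals of $<_1$ and columns are intervals of $<_2$. Hence $\sim_1$ means ``same row'' and $\sim_2$ means ``same column''. For $\gamma\in\Gamma$, define
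\begin{align*}
\lambda(p,x,y)&:=(p\sim_1x)\wedge(p<_2y\ \vee\ p\sim_2y),\\
\delta_\gamma(x,y)&:=\exists p\,\Bigl(\lambda(p,x,y)\wedge L_\gamma(p)\wedge\forall q\,\bigl(\lambda(q,x,y)\rightarrow q\le_1p\bigr)\Bigr),\\
\mu_\gamma(x,y)&:=\exists u\,\Bigl(V(u)\wedge(u\le_1x)\wedge\delta_\gamma(u,y)\\
&\hspace{22mm}\wedge\neg\exists v\,\bigl(V(v)\wedge(u<_1v\le_1x)\wedge\textstyle\bigvee_{\beta\in\Gamma}\delta_\beta(v,y)\bigr)\Bigr).
\end{align*}
Let $x=(i,i)$ and $y=(j,j)$. Then $\lambda(p,x,y)$ says that the corner $p$ is among $(i,1),\dots,(i,j)$. By~(a), $\delta_\gamma(x,y)$ holds if and only if $D(i,j)=\gamma$. By~(b), for $\gamma\neq\emptyset$, the formula $\mu_\gamma(x,y)$ holds if and only if $M(i,j)=\gamma$. We let $\mathsf T_\Sigma$ be given by
\[
\rho_0(x):=V(x)\qquad\text{and}\qquad\rho_R(x,y):=\bigvee_{\gamma\ni R}\mu_\gamma(x,y),
\]
where $y$ is replaced by $x$ when $R$ is unary. With the above marking, $i\mapsto(i,i)$ is an isomorphism from $\mathbf A$ to the output.
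\end{proof}

\begin{figure}[ht]
\[
\begin{pmatrix}
e&0&0&1&1&1\\
0&e&0&1&1&1\\
0&0&e&1&1&1\\
1&1&1&e&0&0\\
1&1&1&0&e&0\\
1&1&1&0&0&e
\end{pmatrix}
\qquad
\begin{pmatrix}
e&\ast&\ast&1&1&1\\
0&e&\ast&\ast&\ast&\ast\\
\ast&0&e&\ast&\ast&\ast\\
1&1&1&e&0&0\\
\ast&\ast&\ast&0&e&\ast\\
\ast&\ast&\ast&\ast&0&e
\end{pmatrix}
\qquad
\begin{pmatrix}
e&\ast&\cdot&1&\cdot&\cdot\\
0&e&\ast&\cdot&\cdot&\cdot\\
\cdot&0&e&\ast&\cdot&\cdot\\
1&\cdot&1&e&0&\cdot\\
\cdot&\cdot&\cdot&0&e&\ast\\
\cdot&\cdot&\cdot&\cdot&0&e
\end{pmatrix}
\]
\caption{For the graph $K_{3,3}$: the matrix $M$, the matrix $D$, and the restriction of $D$ to the corners. Row $0$ and column $0$ are omitted. The entries $0$, $1$, $e$ stand for the types $\emptyset$, $\{E\}$, $\{=\}$.}
\label{fig:ex}
\end{figure}

\section{Corners and contraction sequences}\label{sec:seq}

Let $\mathbf A$ be an $n$-element structure with a $d$-sequence. Order each part by concatenating the orders of the two parts merged into it. This identifies $A$ with $[n]$ in such a way that all parts are intervals. Let $M$ be the resulting matrix. Add the part $\{0\}$ to every partition, and end the sequence by merging $\{0\}$ with $[n]$. We now take red neighbors with respect to $M$. Since row $0$ and column $0$ are constant, every part still has at most $d$ of them.

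We view $i\in[n]$ as the \emph{gap} between $i-1$ and $i$, so that a corner is a pair of gaps. The gap $i$ is \emph{closed} once $i-1$ and $i$ are in the same part, and \emph{open} before. For a part $\{\ell,\dots,r\}$, the gaps $\ell+1,\dots,r$ are closed, and we call the gaps $\ell$ and $r+1$ (when they exist) its \emph{borders}.

Number the merges from $1$ to $n$ in the order in which they occur. Each of them closes exactly one gap. Let $t(i)$ be the number of the merge that closes $i$. For an interval $I\subseteq[n]$, let $t(I)=\max_{i\in I}t(i)$.

\begin{lem}\label{lem:gaps}
For every $s\in[n]$ there is a set $B_s$ of at most $2d+3$ gaps with the following property. If $I,J\subseteq[n]$ are intervals with $t(I)=s\le t(J)$, and $I\times J$ or $J\times I$ contains a corner, then $J$ meets $B_s$.
\end{lem}

\begin{proof}
Consider the partition just after merge $s$. Let $g$ be the gap closed by this merge, and let $P$ be the part it creates. Let $B_s$ consist of $g$, the borders of $P$, and the borders of the red neighbors of $P$. Then $|B_s|\le1+2(d+1)$.

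Let $I,J$ be as in the statement. As rows and columns play symmetric roles, we may assume that there is a corner $(i,j)\in I\times J$. The interval $I$ contains $g$ and all its gaps are closed, so $i-1$ and $i$ belong to $P$. The two rows of the corner differ, so $M(i-1,v)\ne M(i,v)$ for some $v\in\{j-1,j\}$. Hence the part $\{\ell,\dots,r\}$ containing $v$ is $P$ or a red neighbor of $P$, and its borders are in $B_s$. Note that $\ell\le j\le r+1$.

If $g\in J$, we are done. Otherwise $t(J)>s$, so $J$ contains an open gap $j'$. It satisfies $j'\le\ell$ or $j'\ge r+1$. Being an interval that contains $j$ and $j'$, the set $J$ contains $\ell$ or $r+1$.
\end{proof}

\section{Permutations and the main result}\label{sec:main}

The avoided pattern will be $\pi_k=\sigma([k]^2)$, the permutation of the full $k\times k$ grid.

\begin{thm}\label{thm:main}
For every $n$-element $\Sigma$-structure $\mathbf A$ with twin-width at most $d$, there is a permutation $\sigma\in\Av(\pi_{2d+4})$ with at most $(4d+6)n$ elements such that $\mathbf A\in\mathsf T_\Sigma(\sigma)$.

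Thus, every class of $\Sigma$-structures with twin-width at most $d$ is a $(4d+6)$-bounded $\mathsf T_\Sigma$-transduction of the proper permutation class $\Av(\pi_{2d+4})$.
\end{thm}

\begin{proof}
Order $\mathbf A$ as in Section~\ref{sec:seq}, let $S$ be its set of corners, and let $\sigma=\sigma(S)$. By Lemma~\ref{lem:decode}, we have $\mathbf A\in\mathsf T_\Sigma(\sigma)$.

We first bound the size of $\sigma$. Let $(i,j)\in S$, and apply Lemma~\ref{lem:gaps} to the intervals $\{i\}$ and $\{j\}$. We get $j\in B_{t(i)}$ if $t(i)\le t(j)$, and $i\in B_{t(j)}$ otherwise. Hence $|S|\le2(2d+3)n$.

Now let $k=2d+4$, and assume for contradiction that $\sigma$ contains $\pi_k$. Let $p_{a,b}\in S$ be the image of $(a,b)\in[k]^2$. Let $I_a$ be the interval from the row of $p_{a,1}$ to the row of $p_{a,k}$, and let $J_b$ be the interval from the column of $p_{1,b}$ to the column of $p_{k,b}$. As $p_{a,1}\le_1p_{a,b}\le_1p_{a,k}$ and $p_{1,b}\le_2p_{a,b}\le_2p_{k,b}$, the product $I_a\times J_b$ contains the corner $p_{a,b}$.

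The orders $<_1$ and $<_2$ agree on any two points in a common row or column. For $a<k$ we have $p_{a,k}<_1p_{a+1,1}$ and $p_{a,k}>_2p_{a+1,1}$, so $I_a$ ends strictly before $I_{a+1}$ begins. Thus $I_1,\dots,I_k$ are pairwise disjoint. Symmetrically, so are $J_1,\dots,J_k$.

Let $s$ be the least value of $t$ on these $2k$ intervals, and apply Lemma~\ref{lem:gaps}. If $s=t(I_a)$ for some~$a$, then every $J_b$ meets $B_s$. If $s=t(J_b)$ for some $b$, then every $I_a$ meets $B_s$. In both cases $k\le|B_s|\le2d+3$, a contradiction.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:known} together give the characterization stated in the introduction. The enumerative consequence follows as in \cite[Corollary~7.3]{BNOST}.

\begin{cor}
For fixed $\Sigma$ and $d$, there are $2^{O(n)}$ non-isomorphic $n$-element $\Sigma$-structures with twin-width at most $d$.
\end{cor}

\begin{proof}
By the Marcus--Tardos theorem~\cite{MT}, there is a constant $c$ such that $\Av(\pi_{2d+4})$ has at most $c^N$ members with $N$ elements. Let $m$ be the number of marks of $\mathsf T_\Sigma$. A marked permutation determines the output of $\mathsf T_\Sigma$, so there are at most $\sum_{N\le(4d+6)n}(2^mc)^N$ structures.
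\end{proof}

\section{Further remarks}

Using the theorem of~\cite{BNOST}, Bonnet, Bourneuf, Geniet, and Thomass\'e~\cite{BBGT} proved that one proper permutation class suffices for all $d$, provided the transduction may depend on $d$. In Theorem~\ref{thm:main} the roles are exchanged: the transduction is fixed and the class varies. By Theorem~\ref{thm:known} one cannot fix both, since graphs have unbounded twin-width.

The choice of the order in Section~\ref{sec:seq} matters. If the two sides of a balanced complete bipartite graph are listed alternately, then every pair is a corner, although this ordered graph has bounded twin-width. In particular, our construction does not settle the conjecture in \cite[Section~8]{BNOST}, which asks for transductions in both directions between a hereditary class of ordered graphs and some permutation class.

\begin{thebibliography}{99}

\bibitem{BBGT}
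\'E.~Bonnet, R.~Bourneuf, C.~Geniet, and S.~Thomass\'e.
Factoring pattern-free permutations into separable ones.
In \emph{Proc.\ SODA}, 2024. arXiv:2308.02981.

\bibitem{tww2}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width II: small classes.
In \emph{Proc.\ SODA}, pages 1977--1996, 2021.

\bibitem{tww3}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width III: Max Independent Set, Min Dominating Set, and Coloring.
In \emph{Proc.\ ICALP}, pages 35:1--35:20, 2021.

\bibitem{tww1}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J.~ACM}, 69(1):3:1--3:46, 2022.

\bibitem{BNOST}
\'E.~Bonnet, J.~Ne\v set\v ril, P.~Ossona de Mendez, S.~Siebertz, and S.~Thomass\'e.
Twin-width and permutations.
\emph{Log.\ Methods Comput.\ Sci.}, 20(3):4:1--4:25, 2024. arXiv:2102.06880.

\bibitem{slabs}
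B.~Bosek, J.~Czy\.zewska, E.~Kipouridis, W.~Nadara, Mi.~Pilipczuk, K.~W\k{e}grzycki, and A.~Zych-Pawlewicz.
Dynamic data structures for twin-ordered matrices.
arXiv:2602.18770, 2026.

\bibitem{GM}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{Proc.\ SODA}, pages 82--101, 2014.

\bibitem{KLO}
L.~Kozma, J.~Lee, and M.~Opler.
Fast and simple multiplication of bounded twin-width matrices.
arXiv:2602.20023, 2026.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J.~Combin.\ Theory Ser.~A}, 107(1):153--160, 2004.

\bibitem{NO}
J.~Ne\v set\v ril and P.~Ossona de Mendez.
Grad and classes with bounded expansion I.\ Decompositions.
\emph{European J.~Combin.}, 29(3):760--776, 2008.

\bibitem{PSZ}
Mi.~Pilipczuk, M.~Soko\l owski, and A.~Zych-Pawlewicz.
Compact representation for matrices of bounded twin-width.
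In \emph{Proc.\ STACS}, 2022. arXiv:2110.08106.

\end{thebibliography}

\end{document}
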